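# A sharp cube-root law for single-photon nonlinearities generated by ensembles of emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast logic between photons requires a nonlinearity that acts on one or two quanta, and a natural way to seek one is to place many emitters in a cavity. A perturbative theory by Jacobs, Krastanov, Heuck, and Englund concluded that $N$ emitters do no better than one under the rotating-wave approximation (RWA), and $N$ times better outside it. Here we determine the optimal scaling without assuming a perturbative regime, and find that it is the same in both cases. For initially uncorrelated emitters coupled at rate $g$, the shortest few-photon Kerr gate takes a time of order $1/(gN^{1/3})$. The lower bound holds for any level structure and any classical driving. It is attained within the RWA by two-level emitters in a cavity driven just below its critical amplitude, with all preparation time included. Allowing $n_0$ photons during the gate shortens the optimal time by a further factor of order $\sqrt{n_0+1}$, so no fixed photon number gives linear scaling with $N$.

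## I. INTRODUCTION

Deterministic logic with photons needs an interaction that gives two photons a phase different from twice that given to one, and does so before the photons are lost. A single emitter coupled to a cavity at rate $g$ supplies such a phase in a time of order $1/g$. Since $g$ is hard to increase and emitters are easy to add, it is important to know how this time can fall with the number of emitters, $N$.

In 1997 Imamoğlu *et al.* proposed using an ensemble of driven four-level atoms to make photons interact in a cavity [1]. In 2006 Hartmann, Brandão, and Plenio analyzed this system in its symmetric subspace and obtained a Kerr rate that remains a fraction of $g$ for every $N$ [2]. Later studies of other ensembles found that the anharmonicity fades as emitters are added [3,4]. Enhancements by $\sqrt N$ have been reported recently, but for couplings assumed from the outset to be quadratic in the field [5,6].

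In 2007 Brandão, Hartmann, and Plenio proposed a light-shift scheme whose Kerr coefficient grows as $N^{1/4}$ [7]. Their validity condition would allow exponents approaching $1/3$. However, the Kerr evolution must be placed between two stages whose duration, with their parameters, grows as $N^{1/4}/g$. The complete operation therefore slows down as $N$ increases.

In 2023 Jacobs, Krastanov, Heuck, and Englund (JKHE) developed a general perturbation theory for the nonlinearities generated by ensembles [8]. They concluded, partly from numerical evidence, that collective coupling prevents any growth with $N$ under the RWA. For the "bare" coupling, in which the RWA is not made, they concluded that single-photon nonlinearities grow as $N$. They left open the photon number at which linear scaling appears under the RWA.

Here we measure a nonlinearity by the total time needed to perform a Kerr gate, starting from uncorrelated emitters. We show that for a fixed small error and large $N$ the optimal time is

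$$
T_{\min}=\Theta\!\left(\frac{1}{gN^{1/3}\sqrt{n_0+1}}\right),\tag{1}
$$

where $n_0$ is the number of photons that the protocol may place in the cavity. First, we prove the lower bound for arbitrary emitters and drives, with or without the RWA. Second, we construct a time-independent RWA Hamiltonian whose Kerr rate is of order $gN^{1/3}$, and show that it can be turned on and off equally fast. To our knowledge this is the first scheme with linear coupling for which the complete few-photon gate time falls as a power of $N$. Together these results revise both conclusions of JKHE. Like their analysis of ensembles, ours neglects spontaneous emission.

Several ingredients have precedents. Amplifying a cubic coupling by squeezing or softening a mode is known in optomechanics [9–11], and Yin has used collective squeezing to accelerate qubit gates [12]. The critical point we use is that of the driven Tavis–Cummings model [13] and of cooperative resonance fluorescence [14]. For the steady state of the latter, Barberena and Rey identified the relevant nonlinearity and its finite-size powers of $N^{1/3}$ [15]. Central limit theorems show that ensembles become bosonic as $N\to\infty$ at fixed $g\sqrt N\,t$ [16,17]. We must reach $g\sqrt N\,t\sim N^{1/6}$, and do so with a cutoff on the number of excitations, a device familiar from Bogoliubov theory [18].

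### Structure of this article

Section II defines the model and the gate. Section III derives the bound for an arbitrary ensemble, and Section IV constructs the scheme that attains it. Section V relates these results to the regimes studied by JKHE, and Section VI concludes. The Kerr coefficient is evaluated in Appendix A.

## II. EMITTERS, FIELDS, AND NONLINEAR GATES

### A. Driven emitters coupled to cavity modes

We set $\hbar=1$ and consider $M$ modes $a_l$ coupled to $N$ emitters, each with finitely many levels:

$$
H=H_{\rm f}+\sum_{j=1}^N h_j+\sum_{l=1}^M\left(a_l^\dagger L_l+a_lL_l^\dagger\right),\qquad
L_l=\sum_{j=1}^N L_{lj},\quad \|L_{lj}\|\le g. \tag{2}
$$

The operators $h_j$ and $L_{lj}$ act on emitter $j$, and $H_{\rm f}$ is at most quadratic in the mode operators. All may depend piecewise continuously on time. We place no limit on the sizes of $h_j$ and $H_{\rm f}$, and the emitters need not be identical. The RWA corresponds to taking $L_{lj}$ to be a lowering operator, and bare coupling to taking it Hermitian.

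The emitters start in a product state $\bigotimes_j|0\rangle_j$, uncorrelated with the field. This need not be their ground state. Mixed product states are included by purifying each emitter, since our bounds do not depend on the number of levels.

Our basic tool is Duhamel's inequality. If $\psi$ solves the Schrödinger equation for $H$, then for any trial vector $\xi(t)$,

$$
\|\psi(t)-\xi(t)\|\le\|\psi(0)-\xi(0)\|+\int_0^t\|(i\partial_{t'}-H)\xi\|\,dt' . \tag{3}
$$

We call the integrand the *residual*. If $\xi$ has jumps, their sizes are added on the right. All vectors below have finite moments of every number operator, a property that our Hamiltonians preserve.

### B. Measuring the size of a nonlinearity

Let one mode start in a state $\psi$ with at most two photons, with any other modes in vacuum. A protocol of duration $T$ is a *Kerr gate with phase $\phi$ and error $\varepsilon$* if, for every such $\psi$, the final state of that mode is within trace distance $\varepsilon$ of $U\psi$, where

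$$
U|n\rangle=e^{-i\vartheta_n}|n\rangle,\qquad \vartheta_2-2\vartheta_1+\vartheta_0=\phi . \tag{4}
$$

For $\phi=\pi$ this is the nonlinear sign gate, up to a linear phase shift. Two such gates and two beam splitters make a controlled-phase gate [19].

We say that a protocol has *photon budget* $n_0$ if, for vacuum input, the cavity holds at most $n_0$ photons with probability at least $1/2$ at every time. This is a weak requirement. In particular, it holds whenever the mean photon number stays below $(n_0+1)/2$.

## III. BOUND ON THE NONLINEARITY GENERATED BY AN ARBITRARY ENSEMBLE

### A. The equivalent linear medium

We compare the ensemble with a medium of harmonic oscillators. We first move to the interaction picture with respect to $\sum_jh_j$. This changes neither the state of the field nor the norms of the $L_{lj}$. Suppressing $l$ and $t$, we can then write

$$
L_j=\ell_j+|u_j\rangle\langle0|+|0\rangle\langle w_j|+B_j . \tag{5}
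$$

Here $\ell_j=\langle0|L_j|0\rangle$, and $u_j$ and $w_j$ are orthogonal to $|0\rangle$ with norms at most $g$. The operator $B_j$ acts within the complement of $|0\rangle$, and $\|B_j\|\le2g$.

We identify emitter $j$ with the zero- and one-particle sectors of the bosonic Fock space built on this complement. Let $K_j$ be the number operator on that space, and let $K=\sum_jK_j$. Equation (5) defines $L_j$ on the whole Fock space if its last three terms are taken to vanish on the higher sectors. The physical subspace is invariant, so the dynamics is unchanged.

The linear medium is defined by replacing $L_j$ with

$$
L_j^{\rm lin}=\ell_j+b^\dagger(u_j)+b(w_j), \tag{6}
$$

where $b^\dagger(u)$ creates a boson in the state $u$. The resulting Hamiltonian, $H_{\rm lin}$, is quadratic. We need two estimates that relate it to $H$.

For the first, let $P_j$ project onto $K_j\ge1$. Then

$$
L^{\rm lin}-L=\sum_j b^\dagger(u_j)P_j+\sum_jP_j\,b(w_j)-\sum_jB_j .
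$$

Each sum preserves the set of occupied sites. On the subspace with a given occupied set and $K=k$, at most $k$ sites contribute. The three sums therefore have norms at most $g\sqrt{k(k+1)}$, $gk$, and $2gk$ on this subspace. Each maps distinct subspaces of this kind to orthogonal ones. Since $\sqrt2+3<5$,

$$
\|(L^{\rm lin}-L)\psi\|\le5g\|K\psi\| . \tag{7}
$$

The same bound holds for the adjoint.

For the second estimate, choose a positive integer $k_0$ and define the cutoff $\chi=\max(0,1-K/k_0)$. Let $\mathcal R$ be the part of $L$, or of $L^{\rm lin}$, that raises $K$. In both cases the Cauchy–Schwarz inequality gives

$$
\|\mathcal R^\dagger\psi\|\le g\sum_j\|K_j^{1/2}\psi\|\le g\sqrt N\,\|K^{1/2}\psi\| .
$$

Only transitions $k\to k+1$ with $k+1\le k_0$ contribute to $[\mathcal R,\chi]$, and each carries a factor of magnitude $1/k_0$. Thus $\|[\mathcal R,\chi]\|\le g\sqrt{N/k_0}$. The lowering part obeys the same bound, and the remaining terms commute with $K$. Hence

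$$
\|[L,\chi]\|,\ \|[L^{\rm lin},\chi]\|\le2g\sqrt{N/k_0}. \tag{8}
$$

### B. Rate of departure from linear evolution

Let $H_1$ and $H_2$ be $H$ and $H_{\rm lin}$ in either order. Let $\psi_1$ and $\psi_2$ be the corresponding solutions with a common initial state, which has $K=0$. Define

$$
\nu(\psi)=\sum_l\left(\|a_l\psi\|+\|a_l^\dagger\psi\|\right)\le\sqrt{2M(2\bar n+M)}, \tag{9}
$$

where $\bar n$ is the mean photon number in $\psi$.

We split $\psi_1$ into $(1-\chi)\psi_1$ and $\chi\psi_1$. The first part vanishes initially. By Eq. (8), its residual with respect to $H_1$ is

$$
\|[H_1,\chi]\psi_1\|\le2g\sqrt{N/k_0}\;\nu(\psi_1).
$$

The second part initially equals $\psi_2$. By Eqs. (7) and (8) and $\|K\chi\|\le k_0/4$, its residual with respect to $H_2$ is

$$
\|[\chi,H_1]\psi_1+(H_1-H_2)\chi\psi_1\|\le g\left(2\sqrt{N/k_0}+\tfrac54k_0\right)\nu(\psi_1).
$$

We apply Eq. (3) to each part, add the results, and choose $k_0=\lceil N^{1/3}\rceil\le2N^{1/3}$. This proves the following.

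**Result 1.** *For every Hamiltonian of the form (2), the true and linear evolutions satisfy*

$$
\|\psi(t)-\psi_{\rm lin}(t)\|\le7gN^{1/3}\int_0^t\nu\,dt', \tag{10}
$$

*where $\nu$ may be evaluated along either of the two trajectories.*

The proof shows where the exponent comes from. With $K$ excitations the ensemble is nonlinear at a rate of at most about $gK$. A weak field changes $K$ by a fraction of itself at a rate of at most about $g\sqrt{N/K}$. These rates are equal at $K=N^{1/3}$.

### C. Distance between a Kerr gate and linear evolution

We now show that no linear medium comes close to a Kerr gate. Suppose the ensemble performs such a gate, and let $\eta$ be the largest value of $\|\psi(T)-\psi_{\rm lin}(T)\|$ over its inputs. The linear medium then performs the gate with error at most $\varepsilon+\eta$.

Let $D(\alpha)$ be the displacement operator of the gate mode. Evolve $D(1)$ in the Heisenberg picture under $H_{\rm lin}$, and take its expectation in the vacuum of all other oscillators. Because the Heisenberg equations are linear, the result has the form $Y=\zeta D(\alpha)$ with $|\zeta|\le1$. Since $\langle n|D(\alpha)|0\rangle=e^{-|\alpha|^2/2}\alpha^n/\sqrt{n!}$, the quantity

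$$
F(Y)=\sqrt2\,Y_{20}Y_{00}-Y_{10}^2
$$

vanishes. For the ideal gate the corresponding operator is $Y'=U^\dagger D(1)U$, and $|F(Y')|=(2/e)|\sin(\phi/2)|$.

For every input, $|\langle\psi|Y-Y'|\psi\rangle|\le2(\varepsilon+\eta)$. This bounds the diagonal elements of $Y-Y'$ on the input space. The off-diagonal elements are at most twice this value, because an operator norm is at most twice the numerical radius. All elements of $Y$ and $Y'$ have modulus at most one, so

$$
|F(Y)-F(Y')|\le2(3\sqrt2+4)(\varepsilon+\eta).
$$

It follows that

$$
\varepsilon+\eta\ge\tfrac1{23}|\sin(\phi/2)| . \tag{11}
$$

The argument also covers a cross-Kerr gate on two modes with at most one photon each. One uses $D(2^{-1/2})\otimes D(2^{-1/2})$ and $F=Y_{11,00}Y_{00,00}-Y_{10,00}Y_{01,00}$, and 23 is replaced by 39.

### D. Bound on the gate time

It remains to bound $\nu$ using only the photon budget. Consider the vacuum input. Let $t_1$ be the largest time in $[0,T]$ up to which the true and linear states remain within distance $1/23$. If $\Pi$ projects onto at most $n_0$ photons, then for $t\le t_1$ we have $\|\Pi\psi_{\rm lin}\|\ge2^{-1/2}-1/23$.

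Let $x$ be either quadrature of any cavity mode, normalized so that $x^2+p^2=2a^\dagger a+1$. Let $E$ project onto $|x|\le x_0$, where $x_0=7\sqrt{2n_0+1}$. Since $\|x\Pi\|\le\sqrt{2n_0+1}$, we have $\|(1-E)\Pi\|\le1/7$, and therefore

$$
\|E\psi_{\rm lin}\|\ge2^{-1/2}-\tfrac1{23}-\tfrac17>\tfrac12 .
$$

In the state $\psi_{\rm lin}$, the variable $x$ is normally distributed, with mean $\mu$ and standard deviation $\sigma$. We have just shown that it lies in $[-x_0,x_0]$ with probability above $1/4$. The maximum of the normal density then gives $\sigma\le8x_0/\sqrt{2\pi}$, and Chebyshev's inequality gives $|\mu|\le x_0+2\sigma$.

These two numbers also control the other inputs. Under $H_{\rm lin}$ the Heisenberg operator is $x(t)=\mu+\sigma(q+q^\dagger)$, where $q$ is a normalized combination of the initial annihilation operators. For any input with at most two photons,

$$
\|x\psi_{\rm lin}\|\le|\mu|+(\sqrt2+\sqrt3)\sigma .
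$$

Thus $\nu(\psi_{\rm lin})$ is at most an absolute constant times $M\sqrt{n_0+1}$. By Eq. (10) there is an absolute constant $C_0$ such that, for all these inputs and all $t\le t_1$,

$$
\|\psi(t)-\psi_{\rm lin}(t)\|\le C_0MgN^{1/3}\sqrt{n_0+1}\;t .
$$

If $t_1<T$, the left side equals $1/23$ at $t_1$ for the vacuum input. If $t_1=T$, we apply Eq. (11). Both cases give the following bound.

**Result 2.** *Any Kerr gate with phase $\phi$, error $\varepsilon$, and photon budget $n_0$ that is generated by Eq. (2) takes a time*

$$
T\ge\frac{|\sin(\phi/2)|/23-\varepsilon}{C_0\,M\,gN^{1/3}\sqrt{n_0+1}} . \tag{12}
$$

The substitution $a_l\to a_l+\alpha_l(t)$ changes only $H_{\rm f}$ and the $h_j$. The photons in Eq. (12) may therefore be counted relative to any coherent amplitude, and a strong coherent background does not relax the bound.

## IV. GENERATION OF A KERR NONLINEARITY THAT ATTAINS THE BOUND

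### A. Two-level emitters in a strongly driven cavity

We now take one mode and $N$ identical two-level emitters, initially in their ground states, with collective spin $\mathbf J$. Under the RWA, in the frame rotating at the emitter frequency, we choose

$$
H=\delta\,a^\dagger a+g(a^\dagger J_-+aJ_+)+\tfrac12gN\sin\theta\,(a+a^\dagger)+\dot\theta J_y . \tag{13}
$$

The controls are the cavity detuning $\delta(t)$ and an angle $0\le\theta(t)<\pi/2$. The last term tilts the spin by $\theta$, and the cavity drive cancels the mean field that the tilted spin radiates. The critical drive amplitude, $gN/2$, corresponds to $\theta=\pi/2$.

Write $c=\cos\theta$, $s=\sin\theta$, and $K=J_z+N/2$. In the frame defined by $e^{-i\theta J_y}$ the Hamiltonian is exactly $\delta a^\dagger a+g(a^\dagger A+aA^\dagger)$, with

$$
A=\tfrac12(1+c)J_--\tfrac12(1-c)J_++sK . \tag{14}
$$

We use the Holstein–Primakoff representation [20], $K=b^\dagger b$ and $J_-=\sqrt{\max(N-K,0)}\;b$. This extends the Hamiltonian to the full Fock space of $b$, with the unphysical states $K>N$ decoupled.

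Next we move to the frame defined by $\Sigma=\exp[r(b^{\dagger2}-b^2)/2]$, where $e^{-2r}=c$. This multiplies $b+b^\dagger$ by $c^{-1/2}$ and $b-b^\dagger$ by $c^{1/2}$, so that

$$
\Sigma^\dagger K\Sigma=\frac{(b+b^\dagger)^2}{4c}-\frac c4(b-b^\dagger)^2-\frac12, \tag{15}
$$

$$
\Sigma^\dagger A\Sigma=\sqrt{Nc}\;b+\frac{(b+b^\dagger)^2}{4c}+Z . \tag{16}
$$

With $\Gamma=J_--\sqrt N\,b$, the remainder is

$$
Z=\frac{s-1}{4c}(b+b^\dagger)^2-\frac{sc}4(b-b^\dagger)^2-\frac s2
+\frac12\Sigma^\dagger\left[(1+c)\Gamma-(1-c)\Gamma^\dagger\right]\Sigma .
$$

Still without approximation, the Hamiltonian in this frame is

$$
\tilde H=R\,(H_0+\lambda V)+\dot r\,G+W, \tag{17}
$$

where

$$
\begin{aligned}
H_0&=(\delta/R)\,a^\dagger a+a^\dagger b+ab^\dagger, & R&=g\sqrt{Nc},\\
V&=\tfrac14(a+a^\dagger)(b+b^\dagger)^2, & \lambda&=(Nc^3)^{-1/2},\\
G&=\tfrac i2(b^2-b^{\dagger2}), & W&=g(a^\dagger Z+aZ^\dagger).
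\end{aligned}\tag{18}
$$

As the drive approaches its critical value, the linear coupling $R$ falls while the cubic coupling $R\lambda=g/c$ grows. Both changes of frame act only on the emitters, so $a^\dagger a$ still counts real photons.

We will keep $\lambda\le1$ and consider inputs with at most $m$ photons. From here on $C$ denotes a constant that depends only on $m$ and on the parameter $\tau$ introduced below. Its value may change from line to line.

To bound $W$, let $\xi$ be a unit vector with at most $m+6$ quanta in $a$ and $b$ together. Since $1-s\le c^2$, the first three terms of $Z$ have bounded coefficients. For $y\ge0$ we have $0\le1-\sqrt{\max(1-y,0)}\le y$. Both $\|\Gamma\Sigma\xi\|$ and $\|\Gamma^\dagger\Sigma\xi\|$ are therefore at most

$$
N^{-1/2}\|(K+1)^{3/2}\Sigma\xi\|\le CN^{-1/2}c^{-3/2}=C\lambda,
$$

where we have used Eq. (15). Thus, uniformly in $N$ and $\theta$,

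$$
\|W\xi\|\le Cg . \tag{19}
$$

### B. The effective Kerr nonlinearity

Fix $0<\tau\le1/3$ and set $\delta=(1/\tau-\tau)R$. Then

$$
H_0=\frac1\tau d_+^\dagger d_+-\tau\,d_-^\dagger d_-,\qquad
d_+=\frac{a+\tau b}{\sqrt{1+\tau^2}},\quad d_-=\frac{b-\tau a}{\sqrt{1+\tau^2}} . \tag{20}
$$

The polariton $d_+$ is at least 90% photon. Denote the number states of $d_+$ and $d_-$ by $|n,k\rangle$.

Two applications of $V$ to $|n,0\rangle$ reach only states with $k\le6$. Because $6\tau<1/\tau$, no other such state is degenerate with $|n,0\rangle$. Let $\mathcal G_n$ equal $(n/\tau-H_0)^{-1}$ on these other states, and zero on $|n,0\rangle$. We define

$$
y_1=\mathcal G_nV|n,0\rangle,\qquad y_2=\mathcal G_nVy_1,\qquad \mathcal E_n=\langle n,0|V|y_1\rangle . \tag{21}
$$

The first-order energy vanishes by parity. Direct substitution gives the exact identity

$$
\left(H_0+\lambda V-\frac n\tau-\lambda^2\mathcal E_n\right)\left(|n,0\rangle+\lambda y_1+\lambda^2y_2\right)
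=\lambda^3(Vy_2-\mathcal E_ny_1)-\lambda^4\mathcal E_ny_2 . \tag{22}
$$

We use only this identity, and do not need the perturbation series to converge.

In Appendix A we show that $\mathcal E_n$ is a quadratic polynomial in $n$, with leading coefficient

$$
f(\tau)=\frac{\tau\,(4-6\tau^2-3\tau^4)}{2(1+\tau^2)^2(2+\tau^2)}>0 . \tag{23}
$$

Now choose a working value $\lambda_*<1$ with $N\lambda_*^2>1$. It is reached at the angle $\theta_*$ for which $c=c_*=(N\lambda_*^2)^{-1/3}$, where $R=R_*=gN^{1/3}\lambda_*^{-1/3}$. The Kerr rate at this point is

$$
\kappa=R_*\lambda_*^2f(\tau)=f(\tau)\,\lambda_*^{5/3}\,gN^{1/3}. \tag{24}
$$

For example, $f(1/3)=801/3800\approx0.21$. The Kerr rate thus grows as $N^{1/3}$ while the perturbation parameter $\lambda_*$ stays fixed.

### C. Turning the nonlinearity on and off

We must still show that the working point can be reached quickly from the ground state. The complete procedure is as follows.

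---

**Procedure to apply the Kerr nonlinearity**

1. With $\theta=0$, set $\delta=2g\sqrt N/\tau$ for a time $t_0=\pi\tau/[2g\sqrt{N(1+\tau^2)}]$.
2. Raise $\theta$ to $\theta_*$ at the rate $\dot\theta=2\lambda_*Rc\,(c_*/c)^{1/4}$, keeping $\delta=(1/\tau-\tau)R$.
3. Hold $\theta$ and $\delta$ fixed for a time $t_{\rm h}$. The Hamiltonian is now time-independent.
4. Reverse step 2.
5. Repeat step 1.

---

We first bound the duration. With $y=\pi/2-\theta$ we have $2y/\pi\le c\le y$, so each ramp takes a time

$$
t_{\rm r}=\frac{1}{2\lambda_*g\sqrt N\,c_*^{1/4}}\int_0^{\theta_*}\frac{d\theta}{c^{5/4}}\le\frac{2(\pi/2)^{5/4}}{\lambda_*R_*}<\frac{3.6}{\lambda_*R_*}. \tag{25}
$$

Also $t_0<0.6/(\lambda_*R_*)$. The total time therefore satisfies $T\le t_{\rm h}+9/(\lambda_*R_*)$.

To bound the error we construct a trial vector for each input $|n\rangle$ with $n\le m$. In steps 1 and 5 we use the evolution under $RH_0$. Its single-particle matrix is $R(\tau^{-1}+\tau^{-1}\sigma_z+\sigma_x)$. After the time $t_0$, the propagator is the reflection $(\sigma_z+\tau\sigma_x)/\sqrt{1+\tau^2}$ multiplied by a phase. This exchanges $a^\dagger$ and $d_+^\dagger$. Step 1 thus converts $n$ photons into $|n,0\rangle$ and step 5 converts them back, with phases linear in $n$. In these steps $R\lambda=g$ and $\dot r=0$, so the residual is at most $Cg$.

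In steps 2 to 4 we set $\beta=\dot r/R$ and $z=\mathcal G_nG|n,0\rangle$, and use

$$
\xi_n=e^{-i\Phi_n}\left(|n,0\rangle+\lambda y_1+\lambda^2y_2+\beta z\right),\qquad
\dot\Phi_n=R\left(\frac n\tau+\lambda^2\mathcal E_n\right). \tag{26}
$$

This vector has at most $m+6$ quanta, and $y_1$, $y_2$, and $z$ are independent of $t$ and $N$.

Since $G$ changes the number of quanta by two, $\langle n,0|G|n,0\rangle=0$. It follows that $R\beta(n/\tau-H_0)z=\dot r\,G|n,0\rangle$, which cancels the leading nonadiabatic term. Using Eqs. (19) and (22) for the remaining terms, we obtain

$$
\|(i\partial_t-\tilde H)\xi_n\|\le C\left[R\lambda^3+|\dot\lambda|+|\dot\beta|+|\dot r|(\lambda+|\beta|)+g\right]. \tag{27}
$$

Let $r_*$ be the value of $r$ at the working point. On the ramps,

$$
\lambda=\lambda_*e^{-3(r_*-r)},\qquad|\beta|=\lambda_*\sin\theta\;e^{-(r_*-r)/2},
$$

and $\beta=0$ during the hold. The terms in Eq. (27) can now be integrated:

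- The total variations of $\lambda$ and $\beta$, including the jumps of $\beta$, are at most $2\lambda_*$ and $4\lambda_*$.
- The integral of $|\dot r|(\lambda+|\beta|)$ is at most $2(\tfrac13+2)\lambda_*$. The exponential schedule makes this independent of $r_*$, and hence of $N$.
- Since $R\lambda^3\le R_*\lambda_*^3$, its integral is at most $\lambda_*\kappa t_{\rm h}/f+8\lambda_*^2$.

Joining the trial vectors after step 1 and before step 5 adds jumps of size at most $C\lambda_*$. Finally, the coefficient of $n^2$ in the accumulated phase is $f\int R\lambda^2dt$. This differs from $\kappa t_{\rm h}$ by at most $2\kappa t_{\rm r}\le C\lambda_*$.

Both changes of frame are the identity at the start and at the end. Equation (3) and linearity therefore give the following.

**Result 3.** *Let $|\mathbf 0\rangle$ be the ground state of the emitters and $\hat n=a^\dagger a$. The procedure above takes a time $T\le t_{\rm h}+9\lambda_*^{-2/3}/(gN^{1/3})$. There are phases $\vartheta$ and $\vartheta'$ such that, for every input $\psi$ with at most $m$ photons,*

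$$
\left\|\psi(T)-e^{-i(\vartheta+\vartheta'\hat n+\kappa t_{\rm h}\hat n^2)}\psi\otimes|\mathbf 0\rangle\right\|\le C\left[\lambda_*(1+\kappa t_{\rm h})+gT\right], \tag{28}
$$

*with $\kappa$ given by Eq. (24). At every intermediate time the state is within the same distance of a vector with at most $m+6$ photons. For vacuum input it is within this distance of a vector with no photons.*

To obtain the gate, take $m=2$, $\tau=1/3$, and $t_{\rm h}=\pi/(2\kappa)$. This gives $\phi=\pi$ in a time

$$
T\le\frac{17\,\lambda_*^{-5/3}}{gN^{1/3}} .
$$

For $N\ge\lambda_*^{-8}$ we have $gT\le17\lambda_*$, so the error is at most $C\lambda_*$. For small $\lambda_*$ the photon budget is $n_0=0$. The time and the error can also vanish together. With $\lambda_*=N^{-\alpha}$ and $0<\alpha\le1/8$, they fall as $N^{-(1-5\alpha)/3}$ and $N^{-\alpha}$, respectively.

### D. Using a larger photon budget

To attain the factor $\sqrt{n_0+1}$ we use Hamiltonian amplification, an idea due to Arenz *et al.* [21]. Consider a squeezed frame for the cavity in which

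$$
a\to a\cosh\rho+a^\dagger e^{i\Omega t}\sinh\rho .
$$

We choose $H_{\rm f}$ and the emitter drive so that, in this frame, the Hamiltonian is that of the procedure above with $g$ replaced by $g'=g\cosh\rho$. There is one extra term, $e^{-i\Omega t}\Lambda+e^{i\Omega t}\Lambda^\dagger$, where $\Lambda=g\sinh\rho\;aJ_-$.

Let $\psi$ be the solution without the extra term. At fixed $N$ and $\rho$, the trial vector

$$
\left[1+\Omega^{-1}\left(e^{-i\Omega t}\Lambda-e^{i\Omega t}\Lambda^\dagger\right)\right]\psi
$$

has residual $O(1/\Omega)$. The extra term therefore has no effect as $\Omega\to\infty$. We enter and leave the frame with short squeezing pulses, whose error vanishes with their duration by Eq. (3).

Now take $\sinh^2\rho=n_0/4$, so that $g'\ge\frac12g\sqrt{n_0+1}$. For vacuum input, the cavity stays close to a squeezed vacuum with mean photon number at most $n_0/4$. By Markov's inequality, that state exceeds $n_0$ photons with probability at most $1/4$. The budget is therefore respected when $\lambda_*$ is small. Taking $\lambda_*$ proportional to $\varepsilon$ and combining this scheme with Result 2, we arrive at Eq. (1).

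**Result 4.** *Let $T_{\min}$ be the infimum of the durations of single-mode Kerr gates generated by Eq. (2) with phase $\pi$, error $\varepsilon$, and photon budget $n_0$. There is an absolute constant $C_1$ such that, for all $0<\varepsilon\le1/46$, $N\ge C_1\varepsilon^{-8}$, and $n_0\ge0$,*

$$
\frac1{C_1}\le gN^{1/3}\sqrt{n_0+1}\;T_{\min}\le C_1\varepsilon^{-5/3}. \tag{29}
$$

The same law holds if only the bare coupling $g\sigma_x(a+a^\dagger)$ is available. With equal and sufficiently large cavity and emitter frequencies, the averaging argument above removes the counter-rotating terms.

## V. CONSEQUENCES FOR GIANT NONLINEARITIES

### A. The rotating-wave regime

In the schemes of Refs. [1,2] the drives do not couple the ground state to other levels, and the number of photons plus emitter excitations is conserved. Two input photons then imply $K\le2$ and, for one mode, $\nu\le\sqrt{10}$. No cutoff is needed, and Eqs. (3) and (7) give $\eta\le32gT$. By Eq. (11), every such scheme needs a time at least of order $1/g$.

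This proves, without perturbation theory, that schemes of this kind gain nothing with $N$, in agreement with JKHE. It also shows that the cause is the conservation law. Our scheme remains within the RWA, but its drive breaks this law and sustains of order $N^{1/3}$ excitations about the mean spin.

### B. The bare-coupling regime

JKHE showed that, at a fixed value of the field quadrature $x$, the ground energy of the ensemble is exactly $N$ times that of one emitter. This is correct, and gives a quartic coefficient of order $Ng^4/\Delta^3$ for transition frequency $\Delta$. At fixed $g$ and $\Delta$, however, Result 2 shows that this coefficient cannot remain the rate of a few-photon gate as $N$ grows.

One reason can be seen in the dressed states on which that coefficient acts. These are $\psi(x)|0_x\rangle^{\otimes N}$, where for two-level emitters $|0_x\rangle$ is the real ground state of $\Delta\sigma_z/2+\sqrt2gx\sigma_x$. The dressing leaves $\langle x^2\rangle$ unchanged and adds $N\int|\psi|^2\|\partial_x0_x\|^2dx$ to $\langle p^2\rangle$. Hence

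$$
\langle\hat n\rangle=\langle\hat n\rangle_\psi+N\int|\psi(x)|^2\,\frac{g^2\Delta^2}{(\Delta^2+8g^2x^2)^2}\,dx . \tag{30}
$$

For $g\ll\Delta$, a nominal one-photon state thus contains about $Ng^2/\Delta^2$ additional photons. Keeping this number small restores the collective condition $g\sqrt N\lesssim\Delta$.

### C. The semiclassical limit

JKHE asked how many photons are needed for the nonlinearity to scale as $N$. For Kerr gates in a cavity, Eq. (29) shows that no number independent of $N$ suffices. A gate rate of order $gN$ requires a budget of order $N^{4/3}$, not counting any coherent amplitude.

This does not conflict with semiclassical susceptibilities proportional to $N$. A phase shift imposed on a weak probe by a classical beam is a linear operation on the probe, and our bound does not restrict it. We also make no claim about travelling-wave experiments such as Ref. [22], which involve a continuum of modes.

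### D. Loss and practical limitations

Cavity decay at rate $\gamma_{\rm c}$ is easily included in Result 3. The no-jump branch evolves under $\tilde H-i\gamma_{\rm c}\hat n/2$. This evolution is a contraction, so Eq. (3) still holds, and the residual increases by at most $C\gamma_{\rm c}$. The probability of any jump is at most twice the resulting error in that branch. The gate error is therefore at most $C(\lambda_*+\gamma_{\rm c}T)$. At fixed accuracy the scheme requires $\gamma_{\rm c}\ll gN^{1/3}$, in place of $\gamma_{\rm c}\ll g$.

The scheme is nevertheless demanding. Its drive lies within a fraction of order $N^{-2/3}$ of the critical value, it assumes identical emitters, and about half of them are in the upper level during the hold. Our error estimates are asymptotic, and we have not optimized their constants.

## VI. CONCLUSION

We have determined how the speed of a few-photon Kerr gate scales with the number of independent emitters in a cavity. The optimal rate is of order $gN^{1/3}$, with or without the RWA. No level structure or classical drive improves the exponent, and two-level emitters near the critical drive attain it.

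Three questions remain open. The first is how much of this gain survives spontaneous emission and inhomogeneous broadening. The second is the optimal dependence on the error, for which Eq. (29) leaves a gap of $\varepsilon^{-5/3}$. The third is how much faster a gate can be if an entangled state of the emitters is supplied in advance, so that its preparation time is not counted.

## APPENDIX A: THE SECOND-ORDER ENERGY

Let $X_\pm=d_\pm+d_\pm^\dagger$ and $v=2\tau-\tau^3$. From Eq. (20),

$$
4(1+\tau^2)^{3/2}V=\tau^2X_+^3+vX_+^2X_-+(1-2\tau^2)X_+X_-^2-\tau X_-^3 .
$$

Between the states $|0\rangle$ and $|k\rangle$ of $d_-$, the right side reduces to the following operators on $d_+$:

$$
\begin{aligned}
O_0&=\tau^2X_+^3+(1-2\tau^2)X_+, & O_1&=vX_+^2-3\tau,\\
O_2&=\sqrt2\,(1-2\tau^2)X_+, & O_3&=-\sqrt6\,\tau .
\end{aligned}
$$

The second-order energy is then given by

$$
16(1+\tau^2)^3\,\mathcal E_n=\sum_{(j,k)\ne(0,0)}\frac{|\langle n+j|O_k|n\rangle|^2}{k\tau-j/\tau}.
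$$

The terms with $k=2$ and $k=3$ are at most linear in $n$. For $k=0$, the part that comes from $X_+^3$ alone is

$$
-\tau^5\left[9(n+1)^3-9n^3+\frac{(n+1)(n+2)(n+3)-n(n-1)(n-2)}{3}\right]=-\tau^5(30n^2+30n+11).
$$

The cross term is proportional to $(n+1)^2-n^2$, and the part from $X_+$ alone is constant. For $k=1$ the sum is

$$
\frac{[v(2n+1)-3\tau]^2}{\tau}+\frac{v^2(n+1)(n+2)}{\tau-2/\tau}+\frac{v^2n(n-1)}{\tau+2/\tau}.
$$

Thus $\mathcal E_n$ is quadratic in $n$, and its leading coefficient $f$ satisfies

$$
16(1+\tau^2)^3f=v^2\left(\frac4\tau-\frac{2\tau^3}{4-\tau^4}\right)-30\tau^5
=\frac{8\tau(1+\tau^2)(4-6\tau^2-3\tau^4)}{2+\tau^2}.
$$

This is Eq. (23).

## REFERENCES

[1] A. Imamoğlu, H. Schmidt, G. Woods, and M. Deutsch, Phys. Rev. Lett. **79**, 1467 (1997).

[2] M. J. Hartmann, F. G. S. L. Brandão, and M. B. Plenio, Nat. Phys. **2**, 849 (2006).

[3] R. Trivedi, M. Radulaski, K. A. Fischer, S. Fan, and J. Vučković, Phys. Rev. Lett. **122**, 243602 (2019).

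[4] A. N. Poddubny, S. Rosenblum, and B. Dayan, arXiv:2401.06997.

[5] L. Dong, A. J. Shah, P. Kirton, H. Alaeian, and S. Felicetti, arXiv:2511.11506.

[6] G. Chang and A. Abliz, arXiv:2608.15534.

[7] F. G. S. L. Brandão, M. J. Hartmann, and M. B. Plenio, "Light-shift-induced photonic nonlinearities," arXiv:0705.2398.

[8] K. Jacobs, S. Krastanov, M. Heuck, and D. R. Englund, "Quantum theory of single-photon nonlinearities generated by ensembles of emitters," arXiv:2307.01375.

[9] X.-Y. Lü, W.-M. Zhang, S. Ashhab, Y. Wu, and F. Nori, arXiv:1210.8299.

[10] X. Xu, M. Gullans, and J. M. Taylor, arXiv:1404.3726.

[11] M.-A. Lemonde, N. Didier, and A. A. Clerk, Nat. Commun. **7**, 11338 (2016).

[12] C. Yin, arXiv:2509.25345.

[13] T. Karmstrand, G. Johansson, and R. Gutiérrez-Jáuregui, arXiv:2403.02417.

[14] H. J. Carmichael, J. Phys. B **13**, 3551 (1980).

[15] D. Barberena and A. M. Rey, arXiv:2307.05115.

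[16] F. Carollo, arXiv:2305.15547.

[17] M. Fantechi and M. Merkli, arXiv:2504.20891.

[18] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[19] E. Knill, R. Laflamme, and G. J. Milburn, Nature **409**, 46 (2001).

[20] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940).

[21] C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, Quantum **4**, 271 (2020).

[22] V. Venkataraman, K. Saha, and A. L. Gaeta, Nat. Photon. **7**, 138 (2013).
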